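\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\rr}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\omt}{\widetilde\Omega}
\newcommand{\wt}{\langle r\rangle^{-1}}

\title[A short proof for Hookean viscoelasticity]{A short proof of global existence\\ for Hookean incompressible viscoelasticity in 3D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that small solutions of Hookean incompressible viscoelasticity in $\rr^3$ are global, with smallness independent of the viscosity. All time decay comes from one weighted $L^2$ estimate, which follows from Hardy's inequality.
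\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof of a theorem of Jonov, Kessenich, and Sideris \cite{JKS} concerning the system
\begin{equation}\label{orig}
\begin{aligned}
&\partial_tF+v\cdot\nabla F=\nabla v\,F,\\
&\partial_tv+v\cdot\nabla v+\nabla\pi=\nabla\cdot(FF^\top)+\nu\Delta v,\\
&\nabla\cdot v=0
\end{aligned}
\end{equation}
in $\rr^3$. Here $F$ is the deformation gradient of an incompressible Hookean material with unit elastic modulus, $v$ is its velocity, and $\pi$ is the pressure. The theorem says that an undeformed material with small initial velocity has a global motion, and that the required smallness does not depend on the viscosity $\nu\in[0,1]$.

For $\nu=0$, global existence is due to Ebin \cite{Ebin} and, for general isotropic materials, to Sideris and Thomases \cite{ST05,ST07}. Lei and Wang \cite{LW} simplified the argument and bounded the highest energy by means of a ghost weight. Zhang and Zhou \cite{ZZ} reached critical regularity. For data that are small relative to $\nu>0$, see \cite{LLZ05,LLZ08}. Uniformity in $\nu$ was first obtained by Kessenich \cite{Kes}, and in two dimensions by Cai, Lei, Lin, and Masmoudi \cite{CLLM}.

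The closest works to ours are \cite{Kes} and \cite{JKS}. Both split space-time into the inside and the outside of a narrow cone. Inside, they prove decay of $\nabla U$, where $U=(F-I,v)$, by a localized energy argument. There the term $x\cdot\nabla U$ has the same order as the quantity being estimated and must be absorbed, and the viscosity creates a cross term. In \cite{JKS} this leads to a time-integrated estimate, an induction on the number of scaling fields, and a separate analysis of the highest nonlinear terms. Products are then estimated region by region, using lemmas from \cite{JS}.

These steps can be avoided by estimating $U$ itself with the weight $\wt$. The equations express $U$ as $\Delta^{-1}\nabla\partial_tU$, up to quadratic terms and the term $\nu\nabla v$. Write $t\partial_t=S-x\cdot\nabla$, with $S$ the scaling field. By Hardy's inequality, $\wt\Delta^{-1}\nabla$ and $\wt\Delta^{-1}\nabla(x\cdot\nabla)$ are both bounded on $L^2$, while $\nabla v$ can be read off from the first equation. Hence
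\begin{equation}\label{idea}
t\,\|\wt U\|_{L^2}\lesssim\|SU\|_{L^2}+\|U\|_{H^1}+t\,\|\text{quadratic terms}\|_{L^2}.
\end{equation}
This is our only decay estimate. It holds at each fixed time and on all of $\rr^3$, and its proof uses neither cut-off functions nor the sign of $\nu$. Weighted Sobolev inequalities convert it into the rate $t^{-1}$ for arbitrary products and the rate $t^{-3/2}$ for the products that occur in \eqref{orig}.

The other ingredients are known. We keep the scheme of \cite{Sid,ST07,JKS}, in which a high energy grows slowly and a low energy stays bounded. Trading $t\partial_t$ for $S$ goes back to Klainerman and Sideris \cite{KS}. Lemma \ref{sob} is a weighted form of \cite[Lemma 3.3]{Sid} and of the gain for radial components of divergence-free fields found in \cite{Kes,LW,JKS}. Hardy's inequality also appears in \cite{Kes,JKS}, where it is applied after the local decay of $\nabla U$ has been proved. Moving a spatial weight from one factor of a product to the other is an idea of Keel, Smith, and Sogge \cite{KSS}; see also \cite{FM}. What we believe to be new is the direct proof of \eqref{idea} and the fact that this estimate suffices.

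The theorem is stated in Section \ref{s:main}, and the a priori estimates are proved in Sections \ref{s:comm}--\ref{s:low}. Local well-posedness in the weighted spaces, which is taken as known in \cite{JKS}, is derived from the classical $H^s$ theory in Section \ref{s:local}.

\section{Notation}

We write $r=|x|$, $\omega=x/r$, and $\jb s=(1+s^2)^{1/2}$. The norm and inner product of $L^2(\rr^3)$ are $\|\cdot\|$ and $(\cdot,\cdot)$. Repeated indices are summed. For a matrix $G$ with columns $G_j$ we put $\nabla\cdot G=\partial_jG_j$, and $\nabla v$ is the matrix with columns $\partial_jv$. The Leray projection is $\PP=I-\nabla\Delta^{-1}\nabla\cdot$. We regard $U=(G,v)$ as a list of four vector fields $G_1,G_2,G_3,v$, and call it \emph{solenoidal} if all four are divergence free.

Let $\Omega=x\wedge\nabla$, so that
\begin{equation}\label{polar}
\nabla=\omega\,\partial_r-r^{-1}\omega\wedge\Omega .
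\end{equation}
If $Z_\ell$ is the antisymmetric matrix with $\Omega_\ell=(Z_\ell x)\cdot\nabla$, set
\[
\omt_\ell U=(\Omega_\ell G-Z_\ell G+GZ_\ell,\ \Omega_\ell v-Z_\ell v).
\]
Put $\Gamma=(\nabla,\omt)$, $S_0=x\cdot\nabla$, and $S=t\partial_t+S_0$. The space $X^{p,q}$ and the energy are those of \cite{JKS}:
\begin{align*}
\|U\|_{X^{p,q}}^2&=\sum_{k+|a|\le p,\ k\le q}\|S_0^k\Gamma^aU\|^2,\\
\mathcal E_{p,q}(t)&=\sum_{k+|a|\le p,\ k\le q}\Big[\tfrac12\|S^k\Gamma^aU(t)\|^2+\nu\int_0^t\|\nabla S^k\Gamma^av(s)\|^2ds\Big].
\end{align*}
A velocity $v_0$ is identified with the pair $(0,v_0)$.

Throughout, we fix integers $n,p,q$ with
\begin{equation}\label{npq}
n+3\le p\le 2n-2,\qquad n<q\le p .
\end{equation}
In particular $n\ge5$. Constants implied by $\lesssim$ depend only on $n,p,q$.

For $\alpha=(k,a)$ we write $|\alpha|=k+|a|$ and $U^\alpha=(G^\alpha,v^\alpha)=S^k\Gamma^aU$. Only indices with $k\le q$ are used. For $m\le p$ define
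\[
E_m=\mathcal E_{m,\min\{m,q\}},\qquad e_m=E_m^{1/2},\qquad
W_m=\sum_{|\alpha|\le m,\ k<q}\|\wt U^\alpha\|,
\]
\[
B_m=\sum_{|\beta|+|\gamma|\le m,\ |\gamma|<m}\|U^\beta\cdot\nabla U^\gamma\| .
\]
Here $U^\beta\cdot\nabla U^\gamma$ is the array of all $b\cdot\nabla f$, with $b$ one of the four fields of $U^\beta$ and $f$ one of the four fields of $U^\gamma$.

Finally, $|f|_j$ is the pointwise sum of the absolute values of all derivatives of $f$ of order at most $j$ in $\nabla$ and $\Omega$. The operator $\omt-\Omega$ is a constant matrix, and commutators among $S$ and $\Gamma$ lie in the span of $\Gamma$. Thus $|U^\alpha|_j$ is bounded by a sum of terms $|U^{\alpha'}|$ with $|\alpha'|\le|\alpha|+j$ and no more factors $S$ than $U^\alpha$ has.

\section{Main results}\label{s:main}

In terms of $G=F-I$, the problem is
\begin{align}
&\partial_tG-\nabla v=\nabla v\,G-v\cdot\nabla G,\label{pde1}\\
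&\partial_tv-\nabla\cdot G-\nu\Delta v=\nabla\cdot(GG^\top)-v\cdot\nabla v-\nabla\pi,\label{pde2}\\
&\pi=\Delta^{-1}\partial_i\partial_j(GG^\top-v\otimes v)_{ij},\qquad (G,v)|_{t=0}=(0,v_0).\label{pde3}
\end{align}

\begin{theorem}\label{main}
Assume \eqref{npq}. There are constants $C_0,C_1>1$ and $\eps_0>0$ for which the following holds. Let $0\le\nu\le1$ and $0<\eps\le\eps_0$, and let $v_0\in X^{p,q}$ satisfy
\begin{equation}\label{small}
\nabla\cdot v_0=0,\qquad C_0\|v_0\|_{X^{n,n}}^2\big(1+\|v_0\|_{X^{p,q}}\big)<\eps^2 .
\end{equation}
Then \eqref{pde1}--\eqref{pde3} has a unique solution
\begin{equation}\label{class}
U=(G,v)\in C([0,\infty);X^{p,q})\cap\bigcap_{k=1}^qC^k((0,\infty);X^{p-k,q-k}),
\end{equation}
and for all $t\ge0$,
\[
\mathcal E_{p,q}(t)\le C_1\mathcal E_{p,q}(0)\jb t^{C_1\eps},\qquad \mathcal E_{n,n}(t)<\eps^2 .
\]
\end{theorem}

If $p\ge11$, then $n=[(p+5)/2]$ satisfies $n+3\le p\le 2n-2$. This choice gives exactly \cite[Theorem 3.1]{JKS}. Somewhat less regularity is also allowed, down to $(n,p,q)=(5,8,6)$.

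The following local result is proved in Section \ref{s:local}.

\begin{prop}\label{local}
For every divergence-free $v_0\in X^{p,q}$, the problem \eqref{pde1}--\eqref{pde3} has a solenoidal solution on an interval $[0,T^*)$ with these properties.
\begin{enumerate}
\item If $j+l\le q$ and $j+l+|a|\le p$, then $V=(t\partial_t)^jS_0^l\Gamma^aU$ lies in $C([0,T^*);L^2)$, and $V(0)=0$ when $j\ge1$. The velocity component $v'$ of $V$ satisfies $\nu\nabla v'\in L^2_{\rm loc}([0,T^*);L^2)$.
\item If $T^*<\infty$, then $\|U(t)\|_{H^3}$ is unbounded.
\end{enumerate}
\end{prop}

From now on $U$ denotes this solution. By (1), each $E_m$ is continuous, $E_n(0)=\frac12\|v_0\|^2_{X^{n,n}}$, and $E_p(0)=\frac12\|v_0\|^2_{X^{p,q}}$.

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{small}, $E_n(0)<\eps^2$. If $E_n\le\eps^2$ on $[0,T]$, with $T<T^*$, then Proposition \ref{low} below and \eqref{small} give $E_n<\eps^2$ on $[0,T]$. By continuity, $E_n<\eps^2$ on $[0,T^*)$. This bounds the $H^3$ norm, so $T^*=\infty$. The bound for $E_p$ is Proposition \ref{high}, and \eqref{class} follows from Proposition \ref{local}(1). Uniqueness is proved in Section \ref{s:local}.
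\end{proof}

\begin{lemma}\label{constr}
The solution satisfies
\begin{equation}\label{curl}
\partial_iG_j-\partial_jG_i=G_j\cdot\nabla G_i-G_i\cdot\nabla G_j .
\end{equation}
Moreover, $F=I+G$ is the deformation gradient of the flow of $v$, $\det F=1$, and $(F,v,\pi)$ solves \eqref{orig}.
\end{lemma}

\begin{proof}
In terms of Lie brackets, \eqref{pde1} reads $\partial_tF_j+[v,F_j]=0$. By the Jacobi identity, $[F_i,F_j]$ satisfies the same linear transport equation. It vanishes initially, hence always, and this is \eqref{curl}. Along particle paths, \eqref{pde1} is the variational equation of the flow. So $F$ is the gradient of the flow, which preserves volume. Finally, $\nabla\cdot(FF^\top)=\nabla\cdot G+\nabla\cdot(GG^\top)$ because $U$ is solenoidal.
\end{proof}

\section{Commutation}\label{s:comm}

For $U=(G,v)$ and $U'=(G',v')$, define
\begin{align*}
N_j(U,U')&=G_j\cdot\nabla v'-v\cdot\nabla G'_j,\\
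M(U,U')&=G_j\cdot\nabla G'_j-v\cdot\nabla v',\\
Q_{ij}(U,U')&=G_j\cdot\nabla G'_i-G_i\cdot\nabla G'_j .
\end{align*}
If $U$ is solenoidal, then
\begin{equation}\label{cancel}
(N_j(U,U'),G'_j)+(M(U,U'),v')=\int G_j\cdot\nabla(v'\cdot G'_j)-\tfrac12v\cdot\nabla|U'|^2\,dx=0,
\end{equation}
and the right sides of \eqref{pde1}, \eqref{pde2}, \eqref{curl} are $N(U,U)$, $\PP M(U,U)$, $Q(U,U)$.

These equations are invariant under translations and rotations. Also, $S$ commutes with $\PP$, and
\[
(S+1)\partial_t=\partial_tS,\qquad (S+1)\nabla=\nabla S,\qquad (S+1)\Delta=\Delta(S-1).
\]
Applying $(S+1)^k\Gamma^a$, we find that $U^\alpha$ is solenoidal and that
\begin{equation}\label{comm}
\begin{aligned}
\partial_tG^\alpha_j-\partial_jv^\alpha&=N_j^\alpha,\\
\partial_tv^\alpha-\partial_jG_j^\alpha-\nu\Delta w^\alpha&=\PP M^\alpha,\\
\partial_iG_j^\alpha-\partial_jG_i^\alpha&=Q^\alpha_{ij}.
\end{aligned}
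\end{equation}
Here
\[
w^\alpha=(S-1)^k\Gamma^av,\qquad N^\alpha=\sum_{\beta+\gamma=\alpha}\binom\alpha\beta N(U^\beta,U^\gamma),
\]
and $M^\alpha$, $Q^\alpha$ are defined in the same way as $N^\alpha$.

\section{Basic Inequalities}

The first lemma is a case of the weighted singular integral estimates of Stein \cite{Stein}, combined with Hardy's inequality. It has a short direct proof.

\begin{lemma}\label{hardy}
If $g=f_0+\partial_if_i$ with $g$, $f_0$, $\wt f_i\in L^2$, then
\[
\|\wt\Delta^{-1}\nabla g\|\lesssim\|f_0\|+\sum_{i=1}^3\|\wt f_i\| .
\]
\end{lemma}

\begin{proof}
Let $\psi\in C_c^\infty$ and $\phi=\Delta^{-1}\partial_j\psi$. The multipliers $\xi_i\xi_j/|\xi|^2$ are bounded, and their gradients are $O(|\xi|^{-1})$. By Plancherel's theorem and Hardy's inequality in the variable $\xi$,
\[
\|\phi\|+\|\jb r\nabla\phi\|\lesssim\big\||\xi|^{-1}\hat\psi\big\|+\|\hat\psi\|_{H^1}\lesssim\|\hat\psi\|_{H^1}\lesssim\|\jb r\psi\| .
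\]
Now $(\Delta^{-1}\partial_jg,\psi)=-(g,\phi)=-(f_0,\phi)+(f_i,\partial_i\phi)$. There is no contribution from infinity, since $\wt f_i\,\phi$ is integrable. The lemma follows by duality.
\end{proof}

\begin{lemma}\label{sob}
If $|f|_2\in L^2$, then
\begin{equation}\label{sob1}
\|f\|_{L^\infty}\lesssim\|\wt|f|_2\|,\qquad \|\jb rf\|_{L^\infty}\lesssim\||f|_2\| .
\end{equation}
If $b$ is a divergence-free vector field and $|b|_2,|f|_1\in L^2$, then
\begin{equation}\label{null}
\|b\cdot\nabla f\|\lesssim\|\jb r^{-1/2}|b|_2\|\;\|\wt|f|_1\| .
\end{equation}
\end{lemma}

\begin{proof}
Let $\|f\|_{s,\rho}$ be the $H^s(\mathbb S^2)$ norm of $f(\rho\,\cdot)$. We have $H^{3/2}(\mathbb S^2)\subset L^\infty$ and $\big|\frac d{d\rho}\|f\|_{3/2,\rho}^2\big|\le2\|\partial_rf\|_{1,\rho}\|f\|_{2,\rho}$. So for $|x|\ge1$,
\begin{equation}\label{trace}
|f(x)|^2\lesssim\int_{|x|}^\infty\|\partial_rf\|_{1,\rho}\|f\|_{2,\rho}\,d\rho\lesssim\int_{|y|\ge|x|}|y|^{-2}|f|_2^2\,dy .
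\end{equation}
Together with the embedding $H^2\subset L^\infty$ on the unit ball, this gives \eqref{sob1}.

If $\nabla\cdot b=0$, then \eqref{polar} gives $\partial_r(\omega\cdot b)=r^{-1}(\omega\wedge\Omega)\cdot b$. Hence $\|\partial_r(\omega\cdot b)\|_{1,\rho}\lesssim\rho^{-1}\|b\|_{2,\rho}$. Applying the first inequality in \eqref{trace} to $\omega\cdot b$, we get
\[
|x\cdot b(x)|^2\lesssim|x|^2\int_{|y|\ge|x|}|y|^{-3}|b|_2^2\,dy\lesssim\|\jb r^{-1/2}|b|_2\|^2,\qquad|x|\ge1 .
\]
By \eqref{sob1}, the last expression also bounds $\|b\|_{L^\infty}^2$. Now \eqref{null} follows, because \eqref{polar} implies
\[
\jb r\,|b\cdot\nabla f|\lesssim(|b|+|x\cdot b|)\,|f|_1 .\qedhere
\]
\end{proof}

\begin{lemma}\label{prod}
For $m\le p$ we have $B_m\lesssim W_{n-1}\,e_m$.
\end{lemma}

\begin{proof}
It suffices to bound $\||U^\sigma||U^\tau|\|$ when $|\sigma|\le|\tau|\le m$ and $|\sigma|+|\tau|\le m+1$. We use \eqref{sob1}. If $|\sigma|\le2$, the bound is
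\[
\|U^\sigma\|_{L^\infty}\|U^\tau\|\lesssim W_4\,e_m,
\]
and $4\le n-1$. If $|\sigma|\ge3$, then $|\tau|\le m-2$. Also $2|\sigma|\le p+1\le2n-1$, so $|\sigma|\le n-1$. In this case the bound is
\[
\|\wt U^\sigma\|\,\|\jb rU^\tau\|_{L^\infty}\lesssim W_{n-1}\,e_m .\qedhere
\]
\end{proof}

\section{Estimates for the Linearized System}

In the next lemma $w$ is an arbitrary vector field.

\begin{lemma}\label{lin}
Suppose that $U=(G,v)$ satisfies
\[
\partial_tG_j-\partial_jv=N_j,\qquad\partial_tv-\partial_jG_j-\nu\Delta w=M,\qquad\partial_iG_j-\partial_jG_i=Q_{ij}.
\]
At any time $t>0$ at which $U,\partial_tU,\nabla U,SU,\nabla w,N,M,Q$ are in $L^2$,
\begin{align}
t\|\wt\nabla v\|&\lesssim\|SU\|+\|\nabla U\|+t\|N\|,\label{lin1}\\
t\|\wt U\|&\lesssim\|SU\|+\|U\|+t\|(N,M,Q)\|+\nu t\|\wt\nabla w\| .\label{lin2}
\end{align}
\end{lemma}

\begin{proof}
The first equation gives $t\partial_jv=SG_j-x\cdot\nabla G_j-tN_j$, and \eqref{lin1} follows. The third gives $\Delta G_j=\partial_j\partial_iG_i+\partial_iQ_{ij}$. Therefore
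\begin{align*}
v&=\Delta^{-1}\partial_j(\partial_tG_j-N_j),\\
G_j&=\Delta^{-1}\partial_j(\partial_tv-M)+\Delta^{-1}\partial_iQ_{ij}-\nu\partial_jw .
\end{align*}
Multiply by $t$, write $t\partial_tU=(S+3)U-\partial_i(x_iU)$, and apply Lemma \ref{hardy}. This gives \eqref{lin2}.
\end{proof}

\section{Weighted Decay}

\begin{prop}\label{decay}
At any time at which $e_n$ is sufficiently small,
\begin{equation}\label{dec}
\jb t\,W_{m-1}\lesssim e_m,\qquad1\le m\le p .
\end{equation}
Consequently,
\begin{equation}\label{rates}
B_m\lesssim\jb t^{-1}e_ne_m\quad(m\le p),\qquad B_n\lesssim\jb t^{-3/2}e_ne_p .
\end{equation}
\end{prop}

\begin{proof}
Apply Lemma \ref{lin} to \eqref{comm}, for all $|\alpha|\le m-1$ with $k<q$. The field $w^\alpha$ is a linear combination of fields $v^\beta$ with $\beta$ in the same range. So the last term in \eqref{lin2} is controlled by \eqref{lin1}. Using also $\nu\le1$, the trivial bound $W_{m-1}\lesssim e_m$, and Lemma \ref{prod}, we obtain
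\[
\jb tW_{m-1}\lesssim e_m+\jb tB_m\lesssim e_m\big(1+\jb tW_{n-1}\big).
\]
For $m=n$ and small $e_n$, this gives $\jb tW_{n-1}\lesssim e_n\le1$. Now \eqref{dec} follows for every $m$, and Lemma \ref{prod} gives the first bound in \eqref{rates}.

For the second, let $|\beta|+|\gamma|\le n$. Then $U^\beta$ and $U^\gamma$ contain fewer than $q$ factors $S$, and $n+3\le p$. By \eqref{null}, the Cauchy--Schwarz inequality, and \eqref{dec},
\[
\|U^\beta\cdot\nabla U^\gamma\|\lesssim\big(W_{|\beta|+2}\,e_{|\beta|+2}\big)^{1/2}\,W_{|\gamma|+1}\lesssim\jb t^{-3/2}e_{|\beta|+3}\,e_{|\gamma|+2}.
\]
The last two subscripts are at most $p$. Their sum is at most $n+5\le2n$, so one of them is at most $n$.
\end{proof}

\section{Basic Energy Estimate}

\begin{lemma}\label{energy}
For $m\le p$ and $t<T^*$,
\[
E_m(t)\lesssim E_m(0)+\int_0^tB_m\,e_m\,ds .
\]
\end{lemma}

\begin{proof}
For $|\alpha|\le m$, pair the first two equations in \eqref{comm} with $U^\alpha$. At top order this is justified by Friedrichs mollifiers, as usual. The linear first order terms cancel, and $\PP$ can be dropped because $\nabla\cdot v^\alpha=0$. The quadratic terms with $\gamma=\alpha$ cancel by \eqref{cancel}. The remaining ones have $|\gamma|<m$ and contribute $O(B_me_m)$. Since $w^\alpha-v^\alpha$ is a combination of the fields $S^l\Gamma^av$ with $l<k$, Young's inequality gives
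\[
\frac d{dt}\|U^\alpha\|^2+\nu\|\nabla v^\alpha\|^2\le C\nu\sum_{l<k}\|\nabla S^l\Gamma^av\|^2+CB_me_m .
\]
Multiply by $\lambda^k$ and sum over $\alpha$. For a small fixed $\lambda>0$, the first term on the right is absorbed by the second term on the left. Now integrate in time.
\end{proof}

\section{High Energy Estimates}

\begin{prop}\label{high}
There is a constant $C_1>1$ such that, if $\eps$ is sufficiently small and $E_n\le\eps^2$ on $[0,T]$, then
\[
E_m(t)\le C_1E_m(0)\jb t^{C_1\eps},\qquad m\le p,\quad0\le t\le T .
\]
\end{prop}

\begin{proof}
By Lemma \ref{energy} and the first bound in \eqref{rates},
\[
E_m(t)\lesssim E_m(0)+\eps\int_0^t\jb s^{-1}E_m(s)\,ds .
\]
Apply Gronwall's inequality, noting that $\int_0^t\jb s^{-1}ds\le\log(2\jb t)$.
\end{proof}

\section{Low Energy Estimates}\label{s:low}

\begin{prop}\label{low}
There is a constant $C_0>1$ such that, if $\eps$ is sufficiently small and $E_n\le\eps^2$ on $[0,T]$, then
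\[
E_n(t)\le C_0E_n(0)\big(1+e_p(0)\big),\qquad0\le t\le T .
\]
\end{prop}

\begin{proof}
Assume $C_1\eps\le1/4$. By Lemma \ref{energy}, the second bound in \eqref{rates}, and Proposition \ref{high},
\[
E_n(t)\lesssim E_n(0)+\int_0^t\jb s^{-3/2}E_n\,e_p\,ds\lesssim E_n(0)+E_n(0)\,e_p(0)\int_0^\infty\jb s^{-9/8}ds .\qedhere
\]
\end{proof}

\section{Local Existence and Uniqueness}\label{s:local}

This section needs no decay and no uniformity in $\nu$. Given $T<\infty$, let $Y^s$ be the space of pairs $V=(G',v')\in C([0,T];H^s)$ with $\nu v'\in L^2([0,T];H^{s+1})$. We use two classical consequences of the energy method.

\smallskip
(A) \emph{For solenoidal data in $H^p$, the system has a solenoidal solution on an interval $[0,T^*)$. It lies in $Y^p$ for each $T<T^*$, and its $H^3$ norm is unbounded if $T^*<\infty$.} In view of \eqref{cancel}, this is the standard construction for the Euler and Navier--Stokes equations \cite[Chapter 3]{MB}; see also \cite{LLZ05,ST05}.

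\smallskip
(B) \emph{Let $0\le s\le p-1$ be an integer, and consider
\begin{equation}\label{symm}
\partial_tV=A_j\partial_jV+\nu(0,\Delta v')+KV+f .
\end{equation}
Assume that the matrices $A_j(t,x)$ are symmetric, bounded, and continuous, with $\nabla A_j\in C([0,T];H^{p-1})$. Assume that $K(t)$ is a strongly continuous family of bounded operators on $H^s$, and that $f\in L^2([0,T];H^s)$. Then for data in $H^s$ there is a solution in $Y^s$. When $s=0$, it is the only solution in $L^2([0,T];L^2)$.} This is Friedrichs' theory \cite{Fr}. The viscous term commutes with mollifiers and has a favorable sign.

\begin{proof}[Proof of Proposition \ref{local}]
Take $U$ from (A) and fix $T<T^*$. Let $\Lambda$ be a product of $d\le p$ factors from $\{t\partial_t,S_0,\omt\}$, at most $q$ of which are $t\partial_t$ or $S_0$. We show by induction on $d$ that $V=\Lambda U$ lies in $Y^{p-d}$, and that $V(0)=0$ if $\Lambda$ contains $t\partial_t$. This implies the proposition. The case $d=0$ is (A).

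Let $d\ge1$. Then $V$ is obtained by applying one factor to a function $\Lambda'U\in Y^1$, and the equation for $\Lambda'U$ shows that $\partial_t\Lambda'U\in L^2([0,T];L^2)$. Thus $\wt V\in L^2([0,T];L^2)$. If $\Lambda$ contains $t\partial_t$, we may apply that factor last, and we see that $V$ has initial value $0$. Otherwise its initial value is $\Lambda(0,v_0)\in H^{p-d}$.

Commuting $\Lambda$ through the system shows that $V$ solves the equations linearized about $U$, with a source $f$. This source is a combination of terms
\[
\nabla\Lambda'U,\qquad\nu\Delta\Lambda'v,\qquad\Lambda'U\cdot\nabla\Lambda''U,
\]
the last possibly composed with $\PP$. Here $\Lambda'$ and $\Lambda''$ each have fewer than $d$ factors, and at most $d$ together. By the induction hypothesis and the Sobolev product rule, $f\in L^2([0,T];H^{p-d})$.

For solenoidal $U$ and $V$ we have $\nabla\cdot M(U,V)=\nabla\cdot M(V,U)$. So the linearized pressure gradient is $2(I-\PP)M(V,U)$, which contains no derivative of $V$. The linearized system therefore has the form \eqref{symm}, with
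\[
KV=\big(N(V,U),\ (2\PP-I)M(V,U)\big).
\]
By (B), it has a solution $\widetilde V\in Y^{p-d}$ with the same data as $V$. By Lemma \ref{hardy}, $\PP$ is bounded on $\jb rL^2$. Hence $\wt(V-\widetilde V)$ solves a system of the form \eqref{symm} with $s=0$, zero source, and zero data. By (B) again, $V=\widetilde V$.
\end{proof}

\begin{proof}[Proof of uniqueness in Theorem \ref{main}]
Two solenoidal solutions coincide, by \eqref{cancel} and Gronwall's inequality for the $L^2$ norm of their difference. The solution constructed above satisfies $|G|\le1/4$ if $\eps_0$ is small. By continuity, it is therefore enough to show that any solution in the class \eqref{class} remains solenoidal as long as $|G|\le1/2$.

Put $\delta=\nabla\cdot v$, $\eta_j=\nabla\cdot G_j$, and $D_t=\partial_t+v\cdot\nabla$. Taking divergences in \eqref{pde1} and \eqref{pde2} gives
\[
D_t\eta_j=F_j\cdot\nabla\delta,\qquad\partial_t\delta-\nabla\cdot(\delta v)-\nu\Delta\delta=\partial_j\eta_j .
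\]
Define $\theta$ by $D_t\theta=\delta$ and $\theta(0)=0$. By \eqref{pde1}, $D_t$ commutes with $F_j\cdot\nabla$, so $\eta_j=F_j\cdot\nabla\theta$. Multiply the second equation by $\delta=D_t\theta$ and integrate by parts. The antisymmetric part of $F$ contributes no second derivatives of $\theta$, and we get
\[
\frac d{dt}\int\big(\delta^2+\nabla\theta\cdot F\nabla\theta\big)\,dx\le C\int\big(\delta^2+|\nabla\theta|^2\big)\,dx,
\]
with $C$ depending on the solution and locally bounded in time. Since $|G|\le1/2$, Gronwall's inequality gives $\delta=0$ and $\nabla\theta=0$. Hence $\eta=0$.
\end{proof}

\end{document}
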